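\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}

\newcommand{\Stein}{\mathrm{Stein}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Stein-fillability and fractional Dehn twists]{Stein-fillability and fractional Dehn twists on the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every open book with one-holed torus page and fractional Dehn twist coefficient at least $2$ supports a Stein-fillable contact structure, apart from one explicit family of reducible monodromies, for which it does not. The constant $2$ is optimal. In particular, there are Stein-fillable monodromies of arbitrarily negative exponent sum, which are therefore not positive. We also show that the examples of non-positive Stein-fillable monodromies on this surface proposed by Brejevs and Wand are not in fact Stein-fillable. Our examples restore their conclusion that Stein-fillability implies positivity only for planar pages.
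\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the work of Giroux~\cite{Gir02}, a contact structure on a closed oriented 3-manifold is encoded by an open book $(\Sigma,\varphi)$. It is Stein-fillable exactly when at least one of its supporting open books has \emph{positive} monodromy, that is, monodromy equal to a product of right-handed Dehn twists~\cite{Gir02,LP01,AO01}. For a fixed page $\Sigma_{g,n}$, of genus $g$ with $n>0$ boundary components, we thus have an inclusion
\begin{equation*}
\label{eq:incl}
\tag{$\dagger$}
\Gamma^+_{g,n}\subset\Gamma^{\Stein}_{g,n}
\end{equation*}
of submonoids of the mapping class group $\Gamma_{g,n}$. The left side consists of the positive classes, and the right side of the classes whose open books support Stein-fillable contact structures. One would like to know how much larger the right side is.

For $g=0$ the two sides are equal, by a theorem of Wendl~\cite{Wen10}. They differ for $(g,n)=(2,1)$ by Wand~\cite{Wan15} and Baker, Etnyre and Van Horn-Morris~\cite{BEV12}, and for every $(g,n)\neq(1,1)$ with $g>0$ by Brejevs and Wand~\cite{BW23}. The case of the one-holed torus is~\cite[Question~6.2]{EV15}. Here Lisca~\cite{Lis14} proved that a Stein-fillable monodromy is positive if the 3-manifold is a Heegaard Floer $L$-space, and Brejevs and Wand~\cite{BW24} proposed a family of non-positive Stein-fillable monodromies. We will see that the members of that family are not Stein-fillable. The inclusion~\eqref{eq:incl} is nevertheless strict, and by a wide margin: a fixed amount of twisting at the boundary makes \emph{every} monodromy Stein-fillable.

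Let $\alpha,\beta\subset\Sigma_{1,1}$ be simple closed curves meeting once, and let $\delta$ be parallel to the boundary. Put $h=(\tau_\alpha\tau_\beta)^3$, so that $h^2=\tau_\delta$, and let $c(\varphi)$ denote the fractional Dehn twist coefficient of $\varphi$. We call $\varphi$ Stein-fillable, or Liouville-fillable, if the contact structure supported by $(\Sigma_{1,1},\varphi)$ is.

\begin{thm}
\label{thm:main}
Let $\varphi\in\Gamma_{1,1}$ satisfy $c(\varphi)\geq2$. Then $\varphi$ is Stein-fillable if and only if it is not conjugate to $\tau_\delta^2\tau_\beta^{-m}$ for any $m\geq20$. In particular, $\tau_\delta^2\tau_\alpha\tau_\beta^{-m}$ is Stein-fillable for every $m$, although it is non-positive for $m\geq21$.
\end{thm}

So every pseudo-Anosov class with $c(\varphi)\geq2$ is Stein-fillable. Such classes were known to be weakly fillable, by Honda, Kazez and Mati\'c~\cite{HKM08}. The coefficient of a pseudo-Anosov class is a half-integer, and the next result shows that $2$ cannot be replaced by $3/2$.

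\begin{thm}
\label{thm:small}
Let $\varphi\in\Gamma_{1,1}$ satisfy $c(\varphi)<2$. Suppose that $\varphi$ is not pseudo-Anosov, or that it is conjugate to $h^d\tau_\alpha^a\tau_\beta^{-b}$ with $a,b\geq1$. Then Liouville-fillability, Stein-fillability and positivity of $\varphi$ are equivalent. In the second case they hold if and only if $d\geq1$ and $b\leq a+5d-1$.
\end{thm}

Taking $d=2$ and $a=5$, we find that $\tau_\delta\tau_\alpha^5\tau_\beta^{-(15+k)}$ is not Liouville-fillable for any $k\geq0$, contrary to~\cite[Theorem~1]{BW24}. The argument given there writes the 3-manifold as a surgery on a Whitehead link and applies a fillability theorem of Min and Nonino~\cite{MN23}. The discrepancy appears to be one of chirality. The open book with monodromy $\tau_\delta\tau_\alpha^p\tau_\beta^q$ is the $(p,q)$-surgery on the Whitehead link whose $(1,1)$-surgery is $\Sigma(2,3,7)$, whereas~\cite{MN23} concerns its mirror image, whose $(1,1)$-surgery is an $L$-space. The corollary drawn in~\cite{BW24} is still true, since it now follows from Theorem~\ref{thm:main} together with~\cite{Wen10,BW23}.

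\begin{cor}
The inclusion~\eqref{eq:incl} is an equality if and only if $g=0$.
\end{cor}

Our construction also produces many fillings of a single contact manifold.

\begin{cor}
\label{cor:large}
Suppose that $c(\varphi)>2$, or that $\varphi$ is pseudo-Anosov with $c(\varphi)=2$. Then the contact manifold supported by $(\Sigma_{1,1},\varphi)$ has Stein fillings of arbitrarily large Euler characteristic. This applies, for instance, to the canonical contact structure on the Brieskorn sphere $\Sigma(2,3,13)$.
\end{cor}

Baykur and Van Horn-Morris~\cite{BV18} raised the question of whether this can happen in support genus one. Stenhede~\cite{Ste26} recently showed that it can, using genus one pages with many boundary components. In Corollary~\ref{cor:large} the binding is connected.

The main step in our proofs is a Stein cobordism from $\tau_\delta^2\tau_\alpha\tau_\beta^{-m}$ to $\tau_\delta^2\tau_\alpha\tau_\beta^{-m-1}$, which goes in the direction opposite to the obvious one. One of its handles is attached along a Legendrian knot that winds around the binding instead of lying on a page, and we identify the resulting contact structure by a theorem of Etnyre and Van Horn-Morris~\cite{EV11}. The idea of looking for a cobordism that can be iterated was suggested by the arbitrarily long factorisations of Baykur, Monden and Van Horn-Morris~\cite{BMV17}. The non-fillability statements use the Calabi--Yau caps of Li, Mak and Yasui~\cite{LMY17}; see also~\cite{SV17}, and~\cite{Lin20} for related restrictions coming from Floer homology.

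We do not obtain a complete description of $\Gamma^{\Stein}_{1,1}$. Theorems~\ref{thm:main} and~\ref{thm:small}, together with Lisca's theorem, leave open only pseudo-Anosov classes with $c(\varphi)\in\{1,3/2\}$ and $n\geq2$ in the normal form~(i) of Subsection~\ref{subsec:braids}. We expect no further non-positive examples there.

\begin{conj*}
If $\varphi\in\Gamma_{1,1}$ is Stein-fillable and $c(\varphi)<2$, then $\varphi$ is positive.
\end{conj*}

\section{Preliminaries}
\label{sec:prelim}

We first fix our conventions for open books and state the criterion by which we will recognise their contact structures. We then recall the normal forms in $\Gamma_{1,1}$ and decide positivity for the classes that we need.

\subsection{Open books, surgery and fillings}
\label{subsec:ob}

Mapping classes are composed from right to left. The mapping torus of $\varphi\colon\Sigma\to\Sigma$ is
\[
M_\varphi=\Sigma\times[0,1]\,/\,(z,1)\sim(\varphi(z),0).
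\]
We call the second coordinate $\theta$ the \emph{level}. Each component $\partial_i$ of $\partial\Sigma$ gives a boundary torus of $M_\varphi$ with basis $\mu_i,\lambda_i$. Here $\lambda_i$ is $\partial_i$, oriented as the boundary of a page, and $\mu_i=\{\mathrm{pt}\}\times S^1$ is oriented by increasing $\theta$. We write $M_\varphi(r_1,r_2,\dots)$ for the Dehn filling along the slopes $r_i$. Filling along the $\mu_i$ gives the 3-manifold $Y_\varphi$, which carries the supported contact structure $\xi_\varphi$. We use two standard facts; see~\cite{Etn06}.

\begin{enumerate}
\item[(F1)] There is a diffeomorphism $M_{\varphi\tau_{\partial_i}}\to M_\varphi$ that fixes $\lambda_i$, sends $\mu_i$ to $\mu_i-\lambda_i$, and is the identity on the other boundary tori.
\item[(F2)] Surgery on a curve $\gamma$ in a page, with coefficient $\mp1$ relative to the page framing, inserts $\tau_\gamma^{\pm1}$ into the monodromy. Curves at higher levels contribute factors further to the left. If $\gamma$ is Legendrian, then contact $(\mp1)$-surgery yields the contact structure supported by the new open book.
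\end{enumerate}

For $\varphi,\varphi'\in\Gamma_{1,1}$, write $\varphi\preceq\varphi'$ if $\varphi^{-1}\varphi'$ is positive. This holds whenever a word for $\varphi'$ is obtained from a word for $\varphi$ by inserting positive twists. Since $\tau_\delta=(\tau_\beta\tau_\alpha)^6$, every positive class is a product of twists about nonseparating curves, and these can be Legendrian realised. So $\varphi\preceq\varphi'$ gives a Stein cobordism from $Y_\varphi$ to $Y_{\varphi'}$, and both Stein- and Liouville-fillability pass from $\varphi$ to $\varphi'$~\cite{Eli90}. Both properties are also preserved by products of monodromies~\cite{BEV12,Bal12}.

\begin{thm}[{Etnyre--Van Horn-Morris~\cite[Corollary~1.3]{EV11}}]
\label{thm:ev}
Let $\xi$ be a tight contact structure on a closed 3-manifold, and let $B$ be an oriented fibred knot with fibre $\Sigma$ and pseudo-Anosov monodromy. Then $B$ has a transverse representative with self-linking number $-\chi(\Sigma)$ if and only if its open book supports $\xi$.
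\end{thm}

In genus one this has the following consequence, in which no rotation number needs to be computed.

\begin{lemma}
\label{lem:recognise}
Let $\varphi\in\Gamma_{1,1}$ be pseudo-Anosov, and let $W$ be a Stein filling of some contact structure $\xi$ on $Y_\varphi$. Suppose that the binding is smoothly isotopic to a Legendrian knot $L$ in $(Y_\varphi,\xi)$ with $\tb(L)=0$. Then $W$ or its complex conjugate is a Stein filling of $\xi_\varphi$.
\end{lemma}

\begin{proof}
The structure $\xi$ is tight and $L$ has genus one, so $\tb(L)+|\rot(L)|\leq1$ by the Bennequin--Eliashberg inequality~\cite{Eli92}. As $\tb(L)+\rot(L)$ is odd, we may orient $L$ so that $\rot(L)=-1$. The positive transverse push-off of $L$ then has self-linking number $1$. By Theorem~\ref{thm:ev}, $\xi$ is supported by the given open book, possibly with the orientations of the binding and the pages reversed. This reversal changes only the co-orientation of the supported contact structure, and so does conjugation of $W$.
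\end{proof}

\subsection{Closed 3-braids and positive mapping classes}
\label{subsec:braids}

The group $\Gamma_{1,1}$ is the braid group $B_3$, with standard generators $\tau_\alpha,\tau_\beta$ and centre generated by $h$. We write $e(\varphi)$ for the exponent sum. By Murasugi's classification~\cite{Mur74}, every class is conjugate to one of the following, with $d\in\Z$:
\begin{enumerate}
\item[(i)] $h^d\tau_\alpha^{a_1}\tau_\beta^{-b_1}\cdots\tau_\alpha^{a_n}\tau_\beta^{-b_n}$, where $n\geq1$ and all $a_i,b_i\geq1$;
\item[(ii)] $h^d\tau_\beta^{m}$, where $m\in\Z$;
\item[(iii)] $h^d\tau_\alpha^j\tau_\beta$, where $j\in\{1,2,3\}$.
\end{enumerate}
The pseudo-Anosov classes are those of type~(i). The fractional Dehn twist coefficient is $d/2$ in types (i) and~(ii), and lies strictly between $d/2$ and $(d+1)/2$ in type~(iii). Thus $c(\varphi)\geq2$ if and only if $d\geq4$. The contact structure $\xi_\varphi$ is overtwisted if $d<0$. It is also overtwisted if $d=0$ and $\varphi$ is of type~(i), or of type~(ii) with $m<0$; see~\cite{HKM08,Bal08}. In type~(i) with $d=1$ the manifold $Y_\varphi$ is an $L$-space~\cite[Theorem~4.1]{Bal08}, so Lisca's theorem applies.

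\begin{lemma}
\label{lem:pos}
If $d\geq1$, $a\geq0$ and $b\leq a+5d-1$, then $h^d\tau_\alpha^a\tau_\beta^{-b}$ is positive.
\end{lemma}

\begin{proof}
Let $\Delta=\tau_\beta\tau_\alpha\tau_\beta$. Then $h=\Delta^2$ and $\Delta\tau_\alpha=\tau_\beta\Delta$, so
\[
h\tau_\alpha^a=\Delta\tau_\beta^a\Delta=\tau_\beta\tau_\alpha\tau_\beta^{a+2}\tau_\alpha\tau_\beta .
\]
The letter $\tau_\beta$ occurs $a+4$ times on the right. By the case $a=1$, each further factor of the central element $h$ can be absorbed into a letter $\tau_\alpha$, creating five more letters $\tau_\beta$. Hence $h^d\tau_\alpha^a\tau_\beta^{-b}$ is a word in $\tau_\alpha$ and $\tau_\beta^{\pm1}$ in which the total exponent of $\tau_\beta$ is $a+5d-1-b\geq0$. Such a word is a product of conjugates of $\tau_\alpha$, followed by a non-negative power of $\tau_\beta$.
\end{proof}

For a positive class $\varphi$, we denote by $W_\varphi$ the Lefschetz fibration over the disk given by a chosen factorisation of $\varphi$ into twists about nonseparating curves. The inequality in the next lemma should be compared with Orevkov's quasipositivity obstruction~\cite[Proposition~6.5]{Ore15}.

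\begin{lemma}
\label{lem:sig}
Let $\varphi$ be a positive class of type~(i). Then $b_2^-(W_\varphi)=e(\varphi)-d-1$, and in particular $e(\varphi)\geq d+1$. Consequently, for $d,a,b\geq1$ the class $h^d\tau_\alpha^a\tau_\beta^{-b}$ is positive if and only if $b\leq a+5d-1$.
\end{lemma}

\begin{proof}
The manifold $W_\varphi$ is built from one 0-handle, two 1-handles and $e(\varphi)$ 2-handles, and its boundary is a rational homology sphere. So its intersection form is nondegenerate of rank $e(\varphi)-2$. It is the double cover of $B^4$ branched along an orientable surface bounded by the closure of the braid $\varphi$~\cite{LP01}, so its signature is the signature of that link~\cite{KT76}. By Erle's formula~\cite[Theorem~2.6]{Erl99}, this is
\[
-4d-\sum_i(a_i-b_i)=2d-e(\varphi).
\]
The first claim follows. The last follows from $e(h^d\tau_\alpha^a\tau_\beta^{-b})=6d+a-b$ and Lemma~\ref{lem:pos}.
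\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section we write $\Sigma=\Sigma_{1,1}$ and $S^1=\R/\Z$. For $m\geq0$ we put
\[
\psi_m=\tau_\delta^2\,\tau_\beta^{-m}\,\tau_\alpha ,
\]
which is conjugate to $\tau_\delta^2\tau_\alpha\tau_\beta^{-m}$.

\subsection{A Stein cobordism}

\begin{prop}
\label{prop:cob}
For every $m\geq0$, there is a ten-component Legendrian link in $(Y_{\psi_m},\xi_{\psi_m})$ with the following property. Legendrian surgery on it yields the oriented manifold $Y_{\psi_{m+1}}$, with a contact structure in which the binding has a Legendrian representative $L$ with $\tb(L)=0$.
\end{prop}

\begin{proof}
We construct the link in Step~1. The remaining steps identify the result of surgery and are purely topological.

\medskip
\noindent\emph{Step 1: the Legendrian link.}
Choose an annular neighbourhood $N=[-1,1]\times\R/\Z$ of $\beta$, with oriented coordinates $(s,t)$, such that $\beta=\{s=0\}$ and $\alpha\cap N=\{t=0\}$. Choose a Liouville form $\nu$ on $\Sigma$ that equals $s\,dt$ on $N$ and pulls back to zero on $\alpha$. One is obtained by attaching a Weinstein 1-handle to $N$ at the points $(\pm1,0)$.

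Represent $\tau_\delta^2$ by a map supported in a collar added to $\Sigma$. Then $Y_{\tau_\delta^2}$ contains $\Sigma\times S^1$, and by~(F1) it is the filling of $\Sigma\times S^1$ along $\mu-2\lambda$. For a large constant $C$, the Thurston--Winkelnkemper construction~\cite{TW75} gives a contact form on $Y_{\tau_\delta^2}$, supported by the open book, that equals
\[
C\,d\theta+\nu\qquad\text{on }\Sigma\times S^1 .
\]
The copies of $\alpha$ and $\beta$ at every level are Legendrian. The Reeb field on $\Sigma\times S^1$ is $\partial_\theta$, so the contact framing of any Legendrian knot there is the \emph{vertical framing}, the one given by $\partial_\theta$. For a curve in a page, the vertical framing is the page framing.

Consider the arc $A\subset N\times S^1$ given by
\[
s=\frac12\cos r,\qquad t=-\frac{4C}{\pi}\sin r,\qquad \theta=\frac{r+\sin r\cos r}{\pi},\qquad 0\leq r\leq\pi .
\]
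It is Legendrian, since $C\,d\theta=\frac{2C}{\pi}\cos^2r\,dr=-s\,dt$ along it. Its level increases strictly from $0$ to $1$. So $A$ is embedded, and it meets $\alpha\times\{0\}$ only at its endpoints, where $s=\pm\frac12$. At both endpoints it is transverse to $\alpha\times\{0\}$ and leaves it on the side $t<0$.

Let $P$ be a thin ribbon of the Legendrian graph $G=(\alpha\times\{0\})\cup A$, that is, a surface with spine $G$ tangent to the contact planes along $G$. It is a pair of pants transverse to $\partial_\theta$. Let $L$ be the cycle in $G$ formed by $A$ and the segment $|s|\leq\frac12$ of $\alpha$, and let $\gamma$ be the cycle formed by $A$ and the rest of $\alpha$. These cycles are parallel to two different boundary components of $P$. By the Legendrian realisation principle~\cite{Hon00}, we may take them to be disjoint Legendrian knots on $P$ whose contact framing is the framing given by $P$.

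The other components of the link come from the word
\begin{equation}
\label{eq:w}
w=\bigl(\tau_\beta^{-m}\tau_\alpha\bigr)\cdot\bigl((\tau_\beta\tau_\alpha)^4\tau_\beta\bigr)=\tau_\beta^{-m-1}\,(\tau_\beta\tau_\alpha)^6\,\tau_\alpha^{-1}.
\end{equation}
Choose $\epsilon>0$ so small that the part of $A$ with $0<\theta\leq\epsilon$ projects into the rectangle
\[
Q=\{0<s<1,\ -\tfrac12<t<0\}\subset N,
\]
which is disjoint from $\alpha\cup\beta$. Reading the first expression for $w$ from right to left, place one copy of $\alpha$ or $\beta$ for each of its $m+10$ letters, at increasing levels in $[\epsilon/2,\epsilon]$. We call these the \emph{page curves}. They miss $G$, and hence miss $P$ once $P$ is thin enough. Give a page curve the contact surgery coefficient $-1$ if its letter is positive, and $+1$ if it is negative. Give $\gamma$ the coefficient $-1$.

By~(F2), contact surgery on the top $m+1$ page curves yields $(Y_{\psi_m},\xi_{\psi_m})$. In this manifold, $\gamma$ and the other nine page curves form a Legendrian link with all coefficients $-1$. This is the link in the statement. Let $Y'$ be the result of surgery on it. It remains to show that $Y'\cong Y_{\psi_{m+1}}$, by a diffeomorphism that takes $L$, with its vertical framing, to the binding with its Seifert framing.

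\medskip
\noindent\emph{Step 2: moving the link onto pages.}
The projection of $A$ to $N$ lifts to a half-ellipse in the half-strip $[-1,1]\times(-\infty,0]$, running from $(\frac12,0)$ to $(-\frac12,0)$. Isotope this lift through properly embedded arcs, fixing the initial segment on which $\theta\leq\epsilon$, until it is an arc $\bar A$ that ends at $(\frac14,0)$ and has interior in $Q$. Let $A$ follow this motion without changing its $\theta$-coordinate. The graph $G$ stays embedded, because $\theta$ is strictly increasing along $A$. It never meets a page curve, because these lie at levels where $A$ does not move. The surface $P$ can be carried along so that it stays transverse to $\partial_\theta$. So we have an isotopy of the whole link, including $L$, that preserves the vertical framings.

The arc $\bar A$ runs clockwise around a half-disk that it cuts off from $Q$. Remove a small open disk $D_1$ from this half-disk to obtain a two-holed torus $\Sigma'=\Sigma\setminus D_1$, with boundary components $\partial_1=\partial D_1$ and $\partial_2=\partial\Sigma$. Then
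\[
Y_{\tau_\delta^2}=(\Sigma'\times S^1)(\lambda_1,\ \mu_2-2\lambda_2).
\]
The graph $\alpha\cup\beta\cup\bar A$ is a spine of $\Sigma'$. Hence there is a smooth map $u\colon\Sigma'\to S^1$ that vanishes on $\alpha\cup\beta$ and equals the $\theta$-coordinate of $A$ along $\bar A$. The boundary orientation of $\partial_1$ is clockwise, so $u$ has degree $1$ on $\partial_1$, and therefore degree $-1$ on $\partial_2$. The diffeomorphism
\[
(z,\theta)\longmapsto(z,\theta-u(z))
\]
of $\Sigma'\times S^1$ preserves $\partial_\theta$, fixes the page curves and carries $G$ into $\Sigma'\times\{0\}$. It fixes $\mu_1$ and $\mu_2$, and it sends $\lambda_1\mapsto\lambda_1-\mu_1$ and $\lambda_2\mapsto\lambda_2+\mu_2$. So it takes the two filling slopes, up to sign, to $\mu_1-\lambda_1$ and $\mu_2+2\lambda_2$.

Now $L$ and $\gamma$ are curves in the page $\Sigma'\times\{0\}$, with the page framing. The curve $L$ is parallel to $\partial_1$, and $\gamma$ is obtained by pushing $\alpha$ across the hole $D_1$. Regarding $w$ as a mapping class of $\Sigma'$, we conclude from~(F2) that
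\[
Y'\cong M_{w\tau_\gamma}(\mu_1-\lambda_1,\ \mu_2+2\lambda_2).
\]
The knot $L$ is isotopic to the curve $\lambda_1$, framed by the boundary torus that contains it.

\medskip
\noindent\emph{Step 3: a lantern relation.}
Let $\delta'\subset\Sigma'$ be the boundary of a regular neighbourhood of $\alpha\cup\beta$. By~\eqref{eq:w} and the chain relation, $w=\tau_\beta^{-m-1}\tau_{\delta'}\tau_\alpha^{-1}$. Cutting $\Sigma'$ along $\alpha$ gives a four-holed sphere in which $\delta'$ and $\gamma$ meet twice. So there is a lantern relation
\[
\tau_{\delta'}\tau_\gamma\tau_{\gamma'}=\tau_\alpha^2\,\tau_{\partial_1}\tau_{\partial_2},
\]
where $\gamma'$ is a curve in this sphere that meets each of $\delta'$ and $\gamma$ twice. It follows that $\gamma'$ meets $\beta$ once and separates $\partial_1$ from $\partial_2$ in the four-holed sphere. Since $\tau_\alpha$ commutes with all the twists in the relation,
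\[
w\tau_\gamma=\Phi\,\tau_{\partial_1}\tau_{\partial_2},\qquad\text{where}\qquad\Phi=\tau_\beta^{-m-1}\tau_\alpha\tau_{\gamma'}^{-1}.
\]
Applying~(F1) at both boundary components gives
\begin{equation}
\label{eq:fill}
Y'\cong M_\Phi(\mu_1-2\lambda_1,\ \mu_2+\lambda_2),
\end{equation}
and $L$ is still represented by $\lambda_1$.

\medskip
\noindent\emph{Step 4: the new open book.}
Cap off $\partial_2$ with a disk $D_2$ to obtain a one-holed torus $\widehat\Sigma$ with boundary $\partial_1$. Let $\widehat M$ be the mapping torus of $\tau_\beta^{-m-1}$ on $\widehat\Sigma$. In $\widehat\Sigma$, the curves $\alpha$ and $\gamma'$ cobound an annulus that contains $D_2$ and meets $\beta$ in one spanning arc. Let $\ell$ be a core of this annulus that passes through $D_2$ and meets $\beta$ once.

The class $\tau_\alpha\tau_{\gamma'}^{-1}$ is obtained by dragging $D_2$ once around $\ell$, by translation in the annulus. Thus $M_\Phi$ is the exterior in $\widehat M$ of a closed one-strand braid $\hat\ell$, which travels once around $\ell$ as $\theta$ runs from $0$ to $1$. Orient $\hat\ell$ by increasing $\theta$. Its meridian is $\partial D_2=-\lambda_2$, and $\mu_2$ is the longitude given by the normal direction to $\ell$ in $\widehat\Sigma$. So the filling along $\mu_2+\lambda_2$ is $(-1)$-surgery on $\hat\ell$ with respect to this longitude.

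Choose an annulus $N'\subset\widehat\Sigma$ that is parallel to $\beta$, is disjoint from the support of $\tau_\beta$, contains $D_2$, and meets $\ell$ in one spanning arc. Then $N'\times S^1\subset\widehat M$. Consider the diffeomorphism of $\widehat M$ that is the identity outside $N'\times S^1$ and is given inside by
\[
(z,\theta)\longmapsto(z,\theta+v(z)).
\]
Here $v$ depends only on the coordinate across $N'$, and it increases from $0$ to $1$ in the direction in which $\hat\ell$ crosses $N'$. This diffeomorphism takes $\ell\times\{\frac12\}$ to a knot that follows $\ell$ at level $\frac12$ outside $N'$ and climbs once around $S^1$ while crossing $N'$. That knot is isotopic to $\hat\ell$, by reparametrising the level. The normal direction to $\ell$ is preserved throughout, so the page framing of $\ell\times\{\frac12\}$ corresponds to $\mu_2$.

Hence filling $M_\Phi$ along $\mu_2+\lambda_2$ is the same as performing $(-1)$-surgery on a copy of $\ell$ in a page of $\widehat M$. The identification is the identity near $\partial\widehat M$. As $\ell$ is isotopic to $\alpha$ in $\widehat\Sigma$, the result is the mapping torus of $\tau_\beta^{-m-1}\tau_\alpha$, by~(F2). By~(F1), the remaining filling in~\eqref{eq:fill} gives the open book with monodromy
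\[
\tau_\delta^2\tau_\beta^{-m-1}\tau_\alpha=\psi_{m+1},
\]
and $\lambda_1$ is the boundary of its page. All our identifications preserve orientation. So $Y'\cong Y_{\psi_{m+1}}$, the knot $L$ is isotopic to the binding, and its contact framing is the Seifert framing.
\end{proof}

\begin{prop}
\label{prop:ind}
For every $m\geq0$, the contact manifold $(Y_{\psi_m},\xi_{\psi_m})$ has a Stein filling $V_m$ with $\chi(V_m)=\chi(V_0)+10m$.
\end{prop}

\begin{proof}
The class $\psi_0$ is positive, so $V_0$ exists. Given $V_m$, attach ten Stein 2-handles along the link of Proposition~\ref{prop:cob}. Since $\psi_{m+1}$ is pseudo-Anosov, Lemma~\ref{lem:recognise} shows that the result or its conjugate fills $\xi_{\psi_{m+1}}$.
\end{proof}

\subsection{An obstruction from the K3 surface}

We follow the method of~\cite{LMY17} and keep track of the constant. Let $(X,\omega)$ be a closed symplectic 4-manifold with canonical class $K$. We use the following two results, both of which are recalled in~\cite[Section~2.1]{LMY17}.

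\begin{enumerate}
\item[(S1)] If $X$ is neither rational nor ruled and $K\cdot[\omega]=0$, then $X$ is minimal of Kodaira dimension zero~\cite{Tau96,Liu96}. It therefore has the rational homology of a K3 surface, an Enriques surface or a torus bundle over the torus~\cite{Li06,Bau08}. In particular, $b_2^-(X)\leq19$.
\item[(S2)] Suppose that $X$ is rational or ruled and is not minimal. If $H\subset X$ is a connected symplectic surface of positive genus that pairs positively with every exceptional class, then $(K+H)^2\geq0$~\cite[Proposition~3.14]{LZ11}.
\end{enumerate}

\begin{lemma}
\label{lem:k3}
Every Liouville filling $W$ of $(Y_{\tau_\delta^2},\xi_{\tau_\delta^2})$ satisfies $b_2^-(W)\leq18$.
\end{lemma}

\begin{proof}
Since $\tau_\delta^2=(\tau_\alpha\tau_\beta)^{12}$, our contact manifold is the link of the singularity $x^2+y^3+z^{12}=0$. It is thus the contact boundary at infinity of the affine surface $x^2+y^3+z^{12}=1$. This surface is the complement of $F\cup S$ in an elliptic K3 surface with irreducible fibres, where $F$ is the smooth fibre over $z=\infty$ and $S$ is a section. We have $F^2=0$, $F\cdot S=1$ and $S^2=-2$, and the divisor $S+3F$ is ample. For a suitable K\"ahler form in this class, a neighbourhood $Z$ of $F\cup S$ that retracts onto $F\cup S$ is a strong concave cap for $(Y_{\tau_\delta^2},\xi_{\tau_\delta^2})$; see~\cite[Section~4]{Sei08}.

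After rescaling the cap and enlarging $W$ by a collar, we obtain a closed symplectic manifold $(X,\omega)$ with $X=W\cup Z$. The class $[\omega]$ vanishes on $W$, so it is Poincar\'e dual to a real combination of $F$ and $S$. Evaluating on $F$ and $S$ shows that this combination is a positive multiple of $S+3F$. By adjunction $K\cdot F=K\cdot S=0$, and hence $K\cdot[\omega]=0$.

The classes $F$ and $S$ span a hyperbolic plane orthogonal to $H_2(W)$, so it suffices to show that $b_2^-(X)\leq19$. By~(S1) we may assume that $X$ is rational or ruled, and we may clearly assume that it is not minimal. Let $H\subset Z$ be a smoothing of the union of $S$ and three fibres. This is a connected symplectic surface of genus $3$, with $H^2=4$ and $K\cdot H=0$. It pairs positively with every exceptional class, because it is dual to a positive multiple of $[\omega]$. So~(S2) gives $K^2\geq-4$. Since $b_2^+(X)=1$, we have $K^2=9-4b_1(X)-b_2^-(X)$, and so $b_2^-(X)\leq13$.
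\end{proof}

\begin{prop}
\label{prop:obs}
Let $\varphi\in\Gamma_{1,1}$. Suppose that $\rho=\varphi^{-1}\tau_\delta^2$ has a positive factorisation with $b_2^-(W_\rho)\geq19$. Then $\varphi$ is not Liouville-fillable.
\end{prop}

\begin{proof}
Given a Liouville filling of $\xi_\varphi$, attach Weinstein 2-handles along the curves of the factorisation. The result is a Liouville filling $W$ of $\xi_{\tau_\delta^2}$. A neighbourhood of a page of $Y_\varphi$, together with these handles, is a copy of $W_\rho$ in $W$. Hence $b_2^-(W)\geq19$, which contradicts Lemma~\ref{lem:k3}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:large}]
Put $\varphi$ in normal form, so that $d\geq4$. Suppose first that $\varphi$ is of type (i) or~(iii), or of type~(ii) with $d\geq5$. Then $\varphi$ is $h^4=\tau_\delta^2$ times a word in $\tau_\alpha$ and $\tau_\beta^{\pm1}$ that contains at least one letter $\tau_\alpha$. Up to cyclic permutation, and for all large $m$, this word is obtained from $\tau_\beta^{-m}\tau_\alpha$ by inserting positive twists. So, after conjugating $\varphi$, we have $\psi_m\preceq\varphi$ for all large $m$. By Proposition~\ref{prop:ind}, $\xi_\varphi$ has Stein fillings obtained from $V_m$ by attaching 2-handles, and their Euler characteristics tend to infinity with $m$. This proves Corollary~\ref{cor:large}; the link $\Sigma(2,3,13)$ has monodromy $(\tau_\alpha\tau_\beta)^{13}=h^4\tau_\alpha\tau_\beta$.

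The remaining case is $\varphi=\tau_\delta^2\tau_\beta^{-m}$ with $m\in\Z$. If $m\leq19$, then $\varphi$ is positive by Lemma~\ref{lem:pos}. If $m\geq20$, then $\rho=\tau_\beta^m$, and $W_\rho$ contains a chain of $m-1\geq19$ spheres of square $-2$. These span a negative definite lattice, so $\varphi$ is not Liouville-fillable by Proposition~\ref{prop:obs}.

Finally, $\tau_\delta^2\tau_\alpha\tau_\beta^{-m}$ is non-positive for $m\geq21$ by Lemma~\ref{lem:sig}.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Positive classes are Stein-fillable, and Stein fillings are Liouville fillings. So we need only show that a class as in the statement is either positive or not Liouville-fillable. Put it in normal form, so that $d\leq3$. Classes of type~(iii), and those of type~(ii) with $m\geq0$, are positive if $d\geq0$ and overtwisted otherwise. The remaining classes have the form
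\[
\varphi=h^d\tau_\alpha^a\tau_\beta^{-b},\qquad a\geq0,\quad b\geq1 .
\]
They are overtwisted if $d\leq0$, and positive if $d\geq1$ and $b\leq a+5d-1$, by Lemma~\ref{lem:pos}. Suppose, then, that $1\leq d\leq3$ and $b\geq a+5d$. We show that $\varphi$ is not Liouville-fillable.

Assume first that $a\geq1$. Conjugation by $\Delta$ exchanges $\tau_\alpha$ and $\tau_\beta$, so $\rho=\varphi^{-1}\tau_\delta^2$ is conjugate to $h^{4-d}\tau_\alpha^{b}\tau_\beta^{-a}$. This class is of type~(i), and it is positive by Lemma~\ref{lem:pos}. By Lemma~\ref{lem:sig},
\[
b_2^-(W_\rho)=5(4-d)+b-a-1\geq19,
\]
and Proposition~\ref{prop:obs} applies.

Now let $a=0$. Since $\varphi\preceq h^d\tau_\beta^{-5d}$, we may assume that $b=5d$. If $d\in\{1,2\}$, then $\varphi^{4/d}=\tau_\delta^2\tau_\beta^{-20}$. We saw in the proof of Theorem~\ref{thm:main} that this class is not Liouville-fillable, so neither is $\varphi$. If $d=3$, then
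\[
\rho=h\tau_\beta^{15}=\tau_\alpha\tau_\beta^2\tau_\alpha\tau_\beta^{17}.
\]
For this factorisation, $W_\rho$ is the Milnor fibre of the $D_{19}$ singularity. It is negative definite of rank $19$, and Proposition~\ref{prop:obs} applies once more.
\end{proof}

\end{document}
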